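\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
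\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ter}{ter}

\begin{document}

\title[Covering number with arbitrary overlaps]{Covering number on graph-directed self-similar sets with arbitrary overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a strongly connected graph-directed self-similar set of Minkowski dimension $s$, and let $N_r(K)$ be its $r$-covering number. Assuming no separation condition, we prove that $r^sN_r(K)$ converges as $r\downarrow0$ in the non-lattice case and is asymptotically periodic in $\log r$ in the lattice case. The same holds for the packing number and the Minkowski content. If the limit is positive, then convergence, possibly to infinity, persists after adding arbitrary condensation sets $C_i$ with $N_r(C_i)=o(r^{-s})$. In particular, we remove the strong open set condition from the convergence theorem of B\'ar\'any, K\"aenm\"aki, and Nissinen.
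\end{abstract}

\maketitle

\section{Introduction}

A non-empty compact set $K\subset\R^d$ is \emph{self-similar} if it is the union of its images under finitely many contractive similarities; see Hutchinson \cite{Hutchinson}. Write $N_r(A)$ for the \emph{$r$-covering number} of a bounded set $A\subset\R^d$, the smallest cardinality of a cover of $A$ by closed balls of radius $r$. Falconer \cite{Falconer89} showed that, however the images overlap, the Minkowski dimension of $K$ exists and equals its Hausdorff dimension $s$. Thus $N_r(K)=r^{-s+o(1)}$, and one may ask whether
\begin{equation}\label{eq:question}
  r^sN_r(K)
\end{equation}
converges as $r\downarrow0$. Under the strong open set condition, Lalley \cite{Lalley} proved that it does when the logarithms of the contraction ratios generate a dense subgroup of $\R$, and that it is asymptotically periodic in $\log r$ otherwise. Gatzouras \cite{Gatzouras} proved that non-lattice self-similar sets satisfying the open set condition are Minkowski measurable. We show that the convergence of \eqref{eq:question} requires no separation at all.

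We work with graph-directed systems. A \emph{Mauldin-Williams graph} $G$ consists of a finite directed multigraph $(V,E)$, in which every vertex has an outgoing edge, and a contractive similarity $S_a$ of $\R^d$ with ratio $0<r_a<1$ for each $a\in E$. The initial and terminal vertices of $a$ are denoted by $\ini(a)$ and $\ter(a)$. Given a list $C=(C_i)_{i\in V}$ of compact, possibly empty, \emph{condensation sets}, there are unique non-empty compact sets $K_i^C$ with
\begin{equation*}
  K_i^C=C_i\cup\bigcup_{a\in E\,:\,\ini(a)=i}S_a(K^C_{\ter(a)}),\qquad i\in V;
\end{equation*}
see \cite{MW,DubeyVerma}. These are the \emph{inhomogeneous graph-directed self-similar sets}, and their union is $K^C$. If all $C_i$ are empty, we get the \emph{graph-directed self-similar sets} $K_i$. When $G$ is strongly connected, the sets $K_i$ have a common Hausdorff and Minkowski dimension $s$. It is at most the similarity dimension $s_0$, defined in \S\ref{sec:gd}, and overlaps can make it smaller. Let $\Lambda$ be the closed subgroup of $\R$ generated by the logarithms of the contraction ratios of cycles.

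Hambly and Nyberg \cite{HamblyNyberg} studied \eqref{eq:question} for finitely ramified graph-directed sets. The result closest to ours is due to B\'ar\'any, K\"aenm\"aki, and Nissinen \cite[Theorem 1.1]{BKN}. They assume that $G$ is strongly connected and satisfies the strong open set condition with open sets $U_i$, that $C_i\subset\overline{U_i}$, and that $\int_0^\infty e^{-s_0t}N_{e^{-t}}(C_i)\dd t<\infty$ for all $i$. They conclude that $r^{s_0}N_r(K_i^C)$ is asymptotic to a positive constant if $\Lambda=\R$, and to a positive periodic function of $\log r$ otherwise. In other directions, Pokorn\'y and Rauch \cite{PokornyRauch} treated Ahlfors regular sets carrying a suitable tree structure, and overlaps of finite type can be removed by passing to a graph-directed system with the open set condition; see Bandt and Barnsley \cite{BandtBarnsley}.

These convergence theorems rest on renewal theory. The renewal equation given by the maps $S_a$ is critical at $s_0$. For homogeneous systems its error term has constant sign, so at that exponent the classical method tolerates overlaps. If $s<s_0$, however, it says nothing about \eqref{eq:question}. Our first main result holds at the true dimension of every system.

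\begin{theorem}\label{thm:main}
  Let $G$ be a strongly connected Mauldin-Williams graph and let $s$ be the dimension of the sets $K_i$.
  \begin{enumerate}
    \item If $\Lambda=\R$, then for every $i\in V$ the limit
    \[
      h_i=\lim_{r\downarrow0}r^sN_r(K_i)
    \]
    exists and is finite.
    \item If $\Lambda=\tau\Z$ with $\tau>0$, then for every $i\in V$ and every $y\in\R$ the limit
    \[
      h_i(y)=\lim_{n\to\infty}e^{-s(n\tau+y)}N_{e^{-(n\tau+y)}}(K_i)
    \]
    exists, and $h_i$ is a bounded $\tau$-periodic function.
  \end{enumerate}
  Either all $h_i$ vanish identically, or all of them are bounded away from zero.
\end{theorem}

This theorem and all those below remain true when $N_r(A)$ is replaced by the packing number or by $r^{-d}\LL^d([A]_r)$, where $[A]_r$ is the closed $r$-neighbourhood of $A$. In particular, \emph{the upper and lower Minkowski contents of every non-lattice self-similar set coincide in its dimension}.

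We call $G$ \emph{non-degenerate} if $\limsup_{r\downarrow0}r^sN_r(K_i)>0$ for some, and hence every, $i\in V$. This holds if $\HH^s(K_i)>0$, but that is not necessary, and degenerate graphs exist; see Example \ref{ex:degenerate}. To treat both cases of Theorem \ref{thm:main} at once, we write $\lim_{t\in y+\Lambda}$ for the limit as $t\to\infty$ within $y+\Lambda$. The second main result allows small condensation sets in arbitrary position.

\begin{theorem}\label{thm:small}
  Let $G$ be strongly connected and non-degenerate, and suppose that
  \begin{equation}\label{eq:small}
    \lim_{r\downarrow0}r^sN_r(C_i)=0
  \end{equation}
  for all $i\in V$. Then the limit
  \[
    h_i^C(y)=\lim_{t\in y+\Lambda}e^{-st}N_{e^{-t}}(K_i^C)
  \]
  exists in $(0,\infty]$ for all $i\in V$ and $y\in\R$. Either all $h_i^C$ are identically infinite, or all of them are bounded away from zero and infinity.

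  If, moreover, there are pairwise disjoint open sets $U_i$ with $U_i\cap K_i\ne\emptyset$ and $S_a(U_{\ter(a)})\subset U_{\ini(a)}$ for all $i\in V$ and $a\in E$, then $\lim_{t\in y+\Lambda}e^{-st}N_{e^{-t}}(K^C)=\sum_{i\in V}h_i^C(y)$.
\end{theorem}

The hypothesis \eqref{eq:small} cannot be relaxed to $N_r(C_i)=O(r^{-s})$; see Example \ref{ex:oscillation}. Integrability is needed only to make the limit finite. The weak separation condition (WSC) in the next statement is recalled in \S\ref{sec:gd}.

\begin{theorem}\label{thm:finite}
  Let $G$ be strongly connected. Suppose that $\sigma=s_0$, or that $G$ satisfies the WSC and $\sigma=s$. If
  \begin{equation}\label{eq:integrable}
    \int_0^\infty e^{-\sigma t}N_{e^{-t}}(C_i)\dd t<\infty
  \end{equation}
  for all $i\in V$, then $\lim_{t\in y+\Lambda}e^{-\sigma t}N_{e^{-t}}(K_i^C)$ exists and is finite for all $i\in V$ and $y\in\R$. It is positive if and only if $\sigma=s$ and $G$ is non-degenerate. The WSC implies that $G$ is non-degenerate.
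\end{theorem}

Under the open set condition, $s=s_0$ and $\HH^s(K_i)>0$ by \cite{MW}. Therefore Theorems \ref{thm:small} and \ref{thm:finite} contain \cite[Theorem 1.1]{BKN}.

By \cite[Theorem 1.2]{BKN}, divergence of the integral forces an infinite limit under the strong condensation open set condition. Some restriction on the position of $C$ is necessary, as the choice $C_i=K_i$ shows. The following counterpart assumes no separation and instead excludes a small set of positions.

\begin{theorem}\label{thm:large}
  Let $G$ be strongly connected and non-degenerate. There are sets $Z_j\subset\R^d$, $j\in V$, which depend only on $G$, satisfy $\dimh(Z_j)\le s$, and have the following property. If for some $j\in V$ and $x\in\R^d\setminus Z_j$ we have
  \begin{equation}\label{eq:local-divergence}
    \int_0^\infty e^{-st}N_{e^{-t}}(C_j\cap B(x,\varrho))\dd t=\infty\quad\text{for all }\varrho>0,
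  \end{equation}
  then $\lim_{r\downarrow0}r^sN_r(K_i^C)=\infty$ for all $i\in V$. In particular, if $\int_0^\infty e^{-st}N_{e^{-t}}(C_j)\dd t=\infty$, then this conclusion holds after translating $C_j$ by any vector outside a set of Hausdorff dimension at most $s$.
\end{theorem}

The bound on the dimension is sharp for every such $G$, since the choice $C_i=K_i$ shows that $Z_j$ must contain $K_j$. Finally, non-degeneracy is typical.

\begin{theorem}\label{thm:typical}
  Fix a strongly connected multigraph, ratios $0<r_a<\frac12$ for which $s_0\ne d$, and orthogonal matrices $O_a$. For Lebesgue almost every $\xi\in(\R^d)^E$, the maps $S_a(x)=r_aO_ax+\xi_a$ define a non-degenerate Mauldin-Williams graph with $s=\min\{s_0,d\}$. In particular, if $\Lambda=\R$, then the sets $K_i$ are Minkowski measurable for almost every $\xi$.
\end{theorem}

To summarise, overlaps may make the limit zero or infinite, but in the situations above they never prevent it from existing. Our method gives no formula for the limit. We do not treat graphs that are not strongly connected, nor condensation at the exponent $s<s_0$ for degenerate graphs, and Theorem \ref{thm:large} complements \cite[Theorem 1.2]{BKN} without containing it.

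The proof replaces the maps $S_a$ by infinite families of disjoint copies of $K_i$, chosen greedily from a prescribed scale downwards. Exhaustion by disjoint copies was used by Farkas and Fraser \cite{FarkasFraser} for the Hausdorff measure, by means of the Vitali covering theorem. As the Hausdorff measure may vanish here, we use a metric construction instead. Each family gives a renewal inequality at the exponent $s$, to which we apply the maximum principle for limits of translates familiar from the proof of the renewal theorem in Feller \cite[Chapter XI]{Feller}. A single family does not exclude slow oscillation. The main step is to let the starting scale tend to zero and prove that the resulting renewal measures are tight.

In \S\ref{sec:prelim}, we fix notation and collect elementary facts. Theorems \ref{thm:main}--\ref{thm:large} are proved in \S\ref{sec:proofs}. Theorem \ref{thm:typical} and the examples are in \S\ref{sec:examples}.

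\section{Preliminaries}\label{sec:prelim}

From now on $G$ is \emph{strongly connected}, that is, any vertex can be reached from any other along directed edges. We write $A\lesssim B$ if $A\le cB$ for a constant $c$ which does not depend on the scales under consideration.

\subsection{Graph-directed systems}\label{sec:gd}

A \emph{path} is a finite sequence $\gamma=(a_1,\ldots,a_n)$ of edges with $\ter(a_k)=\ini(a_{k+1})$ for $k<n$. We allow an empty path at each vertex. Let $\Gamma_i$ be the set of paths starting at $i$, and let $\Gamma_{ii}$ be the set of \emph{cycles} at $i$, that is, of those which also end at $i$. Put
\[
  S_\gamma=S_{a_1}\circ\cdots\circ S_{a_n},\qquad r_\gamma=r_{a_1}\cdots r_{a_n},\qquad \ell_\gamma=-\log r_\gamma,\qquad K_\gamma=S_\gamma(K_{\ter(\gamma)}).
\]
The \emph{cylinders} $K_\gamma$ satisfy $K_{\gamma\gamma'}\subset K_\gamma$. Each $K_i$ contains a similar copy of each $K_j$, so $s=\dimh(K_i)$ is independent of $i$.

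The set $L_i=\{\ell_\gamma:\gamma\in\Gamma_{ii}\}$ is a countable additive semigroup. If $\gamma$ is a cycle at $j$, and $\alpha$ and $\alpha'$ are paths from $i$ to $j$ and from $j$ to $i$, then $\ell_\gamma=\ell_{\alpha\gamma\alpha'}-\ell_{\alpha\alpha'}$. Hence $L_i-L_i$ is a dense subgroup of $\Lambda$.

\begin{lemma}\label{lem:copies}
  \begin{enumerate}
    \item There is $b>0$ such that for all $i\in V$, $x\in K_i$, and $t\ge0$ there is $\gamma\in\Gamma_{ii}$ with $t\le\ell_\gamma\le t+b$ and $K_\gamma\subset B(x,e^{-t})$.
    \item For every $\theta>0$ there is $b'>0$ such that for all $i\in V$, $x\in K_i$, and $T\in\Lambda\cap[b',\infty)$ there is $\gamma\in\Gamma_{ii}$ with $T\le\ell_\gamma\le T+\theta$ and $K_\gamma\subset B(x,e^{b'-T})$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Let $D\ge1$ bound the diameters of the sets $K_j$. Follow nested cylinders $K_{\gamma'}\ni x$, $\gamma'\in\Gamma_i$, until $\ell_{\gamma'}\ge t+\log D$ for the first time. Then append a path from $\ter(\gamma')$ to $i$ with fewer than $\#V$ edges.

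  (2) It suffices to consider one $i$. Fix a positive $p\in L_i$. There is a finite set $J\subset L_i-L_i$ which meets $[T,T+\theta]$ for every $T\in\Lambda\cap[0,p]$: if $\Lambda=\R$, this follows from density, and otherwise we take $J=\Lambda\cap[0,p]$. Writing the elements of $J$ as $p_k-q_k$ with $p_k,q_k\in L_i$ and setting $z=\sum_kq_k$, we have $z+J\subset L_i$. By adding multiples of $p$, we see that $L_i$ meets $[T,T+\theta]$ for all $T\in\Lambda\cap[z,\infty)$. Let $b'=b+z$, and let $\gamma'$ be given by (1) with $t=T-b'$. Then $T-\ell_{\gamma'}\in\Lambda\cap[z,\infty)$, so we may append a cycle $\gamma''$ with $\ell_{\gamma''}\in[T-\ell_{\gamma'},T-\ell_{\gamma'}+\theta]$.
\end{proof}

The \emph{similarity dimension} $s_0\ge0$ is the number for which the matrix with entries $\sum_{\ini(a)=i,\,\ter(a)=j}r_a^{s_0}$ has spectral radius one. By the Perron-Frobenius theorem, this matrix fixes a vector $w$ with positive entries. Hence there is a probability measure $\PP_i$ on the infinite paths starting at $i$ which gives mass $r_\gamma^{s_0}w_{\ter(\gamma)}/w_i$ to those beginning with $\gamma$. An infinite path has boundedly many initial segments $\gamma$ with $n\le\ell_\gamma<n+1$, and therefore
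\begin{equation}\label{eq:path-count}
  \#\{\gamma:n\le\ell_\gamma<n+1\}\lesssim e^{s_0n}.
\end{equation}
In particular, $s\le s_0$.

We use the \emph{weak separation condition (WSC)} in its bounded multiplicity form; cf.\ Zerner \cite{Zerner}. It requires that the number of distinct maps in
\[
  \{S_\gamma:n\le\ell_\gamma<n+1\text{ and }K_\gamma\cap B(x,e^{-n})\ne\emptyset\}
\]
is bounded uniformly in $x\in\R^d$ and $n\in\{0,1,\ldots\}$.

\subsection{Condensation sets}

Iterating the equation defining $K_i^C$ gives
\begin{equation}\label{eq:orbit}
  K_i^C=K_i\cup\bigcup_{\gamma\in\Gamma_i}S_\gamma(C_{\ter(\gamma)});
\end{equation}
see \cite[\S2.2]{BKN}. Also $S_\gamma(K^C_{\ter(\gamma)})\subset K_i^C$ for all $\gamma\in\Gamma_i$. Given $C$, we fix $\Delta\ge1$ such that $K_j^C\subset[K_j]_\Delta$ for all $j\in V$. Then
\begin{equation}\label{eq:near}
  S_\gamma(C_{\ter(\gamma)})\subset S_\gamma(K^C_{\ter(\gamma)})\subset[K_\gamma]_{\Delta r_\gamma}
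\end{equation}
for every path $\gamma$.

\subsection{Counting functions}

Let $P_r(A)$ be the largest number of pairwise disjoint closed balls of radius $r$ centred in $A$, and let $M_r(A)=r^{-d}\LL^d([A]_r)$. Following \cite{PokornyRauch}, we treat $N$, $P$, and $M$ together. They all vanish on the empty set. If $\NN$ and $\NN'$ are any of the three and $A,A'$ are bounded, then:
\begin{enumerate}[label=(N\arabic*), ref=(N\arabic*)]
  \item\label{N1} $\NN_r(A)$ is non-decreasing and subadditive in $A$, and non-increasing in $r$,
  \item\label{N2} $\NN_r(A\cup A')=\NN_r(A)+\NN_r(A')$ if $\dist(A,A')>2r$,
  \item\label{N3} $\NN_{\lambda r}(S(A))=\NN_r(A)$ if $S$ is a similarity with ratio $\lambda$,
  \item\label{N4} $\NN_{r/\lambda}([A]_{\lambda r})\le c(d,\lambda)\NN'_r(A)$ for all $\lambda\ge1$.
\end{enumerate}
Only the monotonicity of $M_r$ in $r$, which is also proved in \cite[\S2]{PokornyRauch}, needs comment. If $A$ is finite with Voronoi cells $Q_x$, then $M_r(A)=\sum_{x\in A}\LL^d(B(0,1)\cap r^{-1}(Q_x-x))$, and this is non-increasing because $Q_x$ is convex and contains $x$. The general case follows by approximating $A$ with finite subsets.

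We write
\[
  f(A,t)=e^{-st}\NN_{e^{-t}}(A),\qquad t\in\R.
\]
By \ref{N3} and \ref{N1},
\begin{equation}\label{eq:scaling}
  f(S_\gamma(A),t)=r_\gamma^sf(A,t-\ell_\gamma)\qquad\text{and}\qquad f(A,t+u)\ge e^{-su}f(A,t)
\end{equation}
for all paths $\gamma$ and $u\ge0$. By \ref{N4}, changing the counting function, or changing $t$ by a bounded amount, changes $f(A,t)$ by a bounded factor. Thus the hypotheses of our theorems do not depend on the counting function. For the same reason, an integral as in \eqref{eq:integrable} converges if and only if the integrand is summable along a given arithmetic progression, and in that case the integrand tends to zero.

The next lemma is the argument of Falconer \cite{Falconer89}. It shows that $s$ is also the Minkowski dimension of $K_i$.

\begin{lemma}\label{lem:bounded}
  If $\WW\subset\Gamma_{ii}$ and the cylinders $K_\gamma$, $\gamma\in\WW$, are pairwise disjoint, then $\sum_{\gamma\in\WW}r_\gamma^s\le1$. Furthermore, $\sup_{t\ge0}f(K_i,t)<\infty$.
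\end{lemma}

\begin{proof}
  We may assume that $2\le\#\WW<\infty$. The maps $S_\gamma$, $\gamma\in\WW$, then generate a strongly separated self-similar subset of $K_i$. Its Hausdorff dimension $s'\le s$ satisfies $\sum_{\gamma\in\WW}r_\gamma^{s'}=1$ by \cite{Hutchinson}, which gives the first claim. Applying Lemma \ref{lem:copies}(1) in each ball of a maximal packing yields $P_{e^{-t}}(K_i)e^{-s(t+b)}\le1$.
\end{proof}

\section{Strongly connected systems with arbitrary overlaps}\label{sec:proofs}

In \S\ref{sec:whitney}, we construct the families of copies and prove the tightness of their renewal measures. We deduce Theorems \ref{thm:main}--\ref{thm:finite} in \S\ref{sec:small} and Theorem \ref{thm:large} in \S\ref{sec:large}.

\subsection{Whitney families}\label{sec:whitney}

Fix $i\in V$. We call $\WW\subset\Gamma_{ii}$ \emph{separated} if
\[
  \dist(K_\gamma,K_{\gamma'})>\min\{r_\gamma,r_{\gamma'}\}
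\]
for all distinct $\gamma,\gamma'\in\WW$. A separated set $\WW$ is a \emph{Whitney family of level $T\ge0$} if $\ell_\gamma\ge T$ for all $\gamma\in\WW$ and
\begin{equation}\label{eq:whitney}
  K_i\subset\bigcup_{\gamma\in\WW\,:\,\ell_\gamma\le t+b}[K_\gamma]_{2e^{-t}}\quad\text{for all }t\ge T+1,
\end{equation}
where $b$ is as in Lemma \ref{lem:copies}. We regard the level as part of the data and define
\[
  \nu_\WW=\sum_{\gamma\in\WW}r_\gamma^s\delta_{\ell_\gamma-T},
\]
where $\delta_x$ is the Dirac mass at $x$. By Lemma \ref{lem:bounded}, this measure has mass at most one. If $T\in\Lambda$, then it is supported on $\Lambda\cap[0,\infty)$.

\begin{proposition}\label{prop:tight}
  If $G$ is non-degenerate, then the following hold:
  \begin{enumerate}
    \item $\sum_{\gamma\in\WW}r_\gamma^s=1$ for every Whitney family $\WW$,
    \item $\inf_{t\ge0}f(K_i,t)>0$,
    \item for every $\eps>0$ there is $R\ge1$ such that $\nu_\WW([0,R])>1-\eps$ for every Whitney family $\WW$ whose level belongs to $\Lambda\cap[R,\infty)$.
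  \end{enumerate}
\end{proposition}

In the proof we use the parallel volume, because it is continuous in the scale. Let
\[
  v(t)=e^{-st}M_{e^{-t}}(K_i)=e^{(d-s)t}\LL^d([K_i]_{e^{-t}}).
\]
This function is positive and satisfies $e^{-su}\le v(t+u)/v(t)\le e^{(d-s)u}$ for $u\ge0$. By Lemma \ref{lem:bounded}, it is thus bounded and Lipschitz on every half-line $[t_0,\infty)$. The next lemma provides Whitney families and the associated renewal inequality.

\begin{lemma}\label{lem:whitney}
  \begin{enumerate}
    \item Let $T\ge0$. Every separated, possibly empty, set $\WW_0\subset\{\gamma\in\Gamma_{ii}:T\le\ell_\gamma\le T+1\}$ is contained in a Whitney family of level $T$.
    \item Let $0<\delta<\frac12$ and $b_\delta=b+\log(2/\delta)$. If $\WW$ is a Whitney family of level $T$, then
    \begin{equation}\label{eq:renewal}
      (1-\delta)^dv(T+u)\le\int_{[0,u+b_\delta]}v(u-x)\dd\nu_\WW(x)\quad\text{for all }u\ge0.
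    \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) List the cycles $\gamma\in\Gamma_{ii}\setminus\WW_0$ with $\ell_\gamma\ge T$ so that $\ell_\gamma$ is non-decreasing. Start with $\WW_0$, go through the list, and accept each cycle whose addition keeps the family separated. Let $\WW$ be the resulting separated family. Given $x\in K_i$ and $t\ge T+1$, choose $\gamma'\in\Gamma_{ii}$ with $t\le\ell_{\gamma'}\le t+b$ and $K_{\gamma'}\subset B(x,e^{-t})$. Either $\gamma'\in\WW$, or it was rejected because of a cycle which belongs to $\WW_0$ or was accepted earlier. In each case there is $\gamma\in\WW$ with $\ell_\gamma\le\ell_{\gamma'}$ and $\dist(K_\gamma,K_{\gamma'})\le r_{\gamma'}\le e^{-t}$. Hence $\dist(x,K_\gamma)\le2e^{-t}$, which proves \eqref{eq:whitney}.

  (2) Let $r=e^{-T-u}$. Applying \eqref{eq:whitney} with $t=T+u+\log(2/\delta)$, so that $2e^{-t}=\delta r$, we get
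  \[
    [K_i]_{(1-\delta)r}\subset\bigcup_{\gamma\in\WW\,:\,\ell_\gamma\le T+u+b_\delta}[K_\gamma]_r.
  \]
  By \ref{N1}, the left-hand side has volume at least $(1-\delta)^d\LL^d([K_i]_r)$. Since $r^{s-d}\LL^d([K_\gamma]_r)=r_\gamma^sv(T+u-\ell_\gamma)$, the claim follows.
\end{proof}

The integrand in \eqref{eq:renewal} does not depend on $T$. This is what allows us to compare values of $v$ at points arbitrarily far apart.

\begin{proof}[Proof of Proposition \ref{prop:tight}]
  Let $\beta=\limsup_{t\to\infty}v(t)\in(0,\infty)$. Let $\Omega$ be the set of all locally uniform limits on $\R$ of sequences $v(t_n+\cdot)$ with $t_n\in\Lambda$ and $t_n\to\infty$. By the Arzel\`a-Ascoli theorem, every such sequence has a convergent subsequence. The elements of $\Omega$ take values in $[0,\beta]$ and have a common Lipschitz constant. The set $\Omega$ is closed by a diagonal argument, hence compact, and it is invariant under translations by $\Lambda$. As $\R/\Lambda$ is compact, there are $g_0\in\Omega$ and $y_0\in\R$ with $g_0(y_0)=\beta$.

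  \emph{Step 1: some $g_1\in\Omega$ equals $\beta$ on $y_0+\Lambda$.}
  Let $v(t_n+\cdot)\to g_0$, let $\WW$ be a Whitney family of level $T$, and put $u=y_0+t_n-T$ in \eqref{eq:renewal}. The integrand is at most $\sup_{t\ge-b_\delta}v(t)$, so dominated convergence applies. Letting $n\to\infty$ and then $\delta\downarrow0$, we obtain
  \[
    \beta\le\sum_{\gamma\in\WW}r_\gamma^sg_0(y_0-\ell_\gamma)\le\beta\sum_{\gamma\in\WW}r_\gamma^s\le\beta.
  \]
  This proves (1) and shows that $g_0(y_0-\ell_\gamma)=\beta$ for all $\gamma\in\WW$. By Lemma \ref{lem:whitney}(1), every $\gamma\in\Gamma_{ii}$ belongs to a Whitney family of level $\ell_\gamma$. Hence $g_0=\beta$ on $y_0-L_i$.

  Enumerate $L_i=\{p_1,p_2,\ldots\}$ and put $z_n=p_1+\cdots+p_n$. If $p,q\in L_i$, then $z_n-p+q\in L_i$ for all large $n$, and so $g_0(y_0+p-q-z_n)=\beta$. Any accumulation point $g_1\in\Omega$ of the functions $g_0(\cdot-z_n)$ therefore equals $\beta$ on $y_0+L_i-L_i$ and, by continuity, on $y_0+\Lambda$.

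  \emph{Step 2: letting the level tend to infinity.}
  Suppose that $T_n\in\Lambda$, $T_n\to\infty$, and
  \begin{equation}\label{eq:plateau}
    \lim_{n\to\infty}v(T_n+u)=\beta\quad\text{for all }u\in y_0+\Lambda.
  \end{equation}
  Let $\WW_n$ be Whitney families of level $T_n$, and let $\nu$ be the vague limit of a subsequence of $(\nu_{\WW_n})$. Such subsequences exist, and $\nu$ is a measure on $\Lambda\cap[0,\infty)$ of mass at most one. We claim that $\nu$ is a probability measure and that every $g\in\Omega$ equals $\beta$ on $y_0+\Lambda$.

  Fix $u\in y_0+\Lambda$ with $u\ge0$. The function which equals $v(u-x)$ for $x\in[0,u+b_\delta]$ and vanishes elsewhere is bounded, upper semicontinuous, and compactly supported. Thus \eqref{eq:renewal} and \eqref{eq:plateau} give
  \begin{equation}\label{eq:limit-renewal}
    (1-\delta)^d\beta\le\int_{[0,u+b_\delta]}v(u-x)\dd\nu(x).
  \end{equation}
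  Now let $g\in\Omega$ be arbitrary, say $v(t_m+\cdot)\to g$, and put $u=y_0+t_m$ in \eqref{eq:limit-renewal}. Letting $m\to\infty$ by dominated convergence and then $\delta\downarrow0$, we get
  \[
    \beta\le\int g(y_0-x)\dd\nu(x)\le\beta\nu(\R)\le\beta.
  \]
  Hence $\nu(\R)=1$. If we fix $x_0\in\spt(\nu)\subset\Lambda$, then also $g(y_0-x_0)=\beta$ by continuity. This holds for every $g\in\Omega$, and $\Omega$ is invariant under translations by $\Lambda$, so the claim follows.

  \emph{Step 3: conclusion.}
  A sequence defining $g_1$ satisfies \eqref{eq:plateau}. By Step 2, every $g\in\Omega$ equals $\beta$ on $y_0+\Lambda$, which means that $\lim_{t\in y_0+\Lambda}v(t)=\beta$. Together with \ref{N4}, this proves (2). It also shows that \eqref{eq:plateau} holds for \emph{every} sequence $T_n\to\infty$ in $\Lambda$. If (3) failed for some $\eps>0$, there would be Whitney families $\WW_n$ of levels $T_n\in\Lambda\cap[n,\infty)$ with $\nu_{\WW_n}([0,n])\le1-\eps$. A vague subsequential limit of these measures would have mass at most $1-\eps$, contrary to Step 2.
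\end{proof}

We also need a definite amount of mass at a prescribed scale.

\begin{lemma}\label{lem:seed}
  Let $G$ be non-degenerate and $0<\theta\le1$. There is $c>0$ such that for all sufficiently large $T\in\Lambda$ there is a set $\cA_T\subset\{\gamma\in\Gamma_{ii}:T\le\ell_\gamma\le T+\theta\}$ with $\sum_{\gamma\in\cA_T}r_\gamma^s\ge c$ and $\dist(K_\gamma,K_{\gamma'})>e^{-T}$ for all distinct $\gamma,\gamma'\in\cA_T$. In particular, $\cA_T$ is separated.
\end{lemma}

\begin{proof}
  Let $\varrho=e^{b'-T}$ with $b'$ as in Lemma \ref{lem:copies}(2). By Proposition \ref{prop:tight}(2), there are $P_{2\varrho}(K_i)\gtrsim e^{sT}$ points of $K_i$ at mutual distances greater than $4\varrho$. Apply Lemma \ref{lem:copies}(2) at each of them.
\end{proof}

\subsection{Convergence for small condensation sets}\label{sec:small}

Once tightness is known, convergence follows from lower bounds alone. These involve no error in the radius, which is why we get every $y$ in the lattice case even though $N_r$ is discontinuous in $r$.

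\begin{proof}[Proof of Theorem \ref{thm:small}]
  Fix $i\in V$ and $y\in\R$. Write $F=K_i^C$ and $F_\eta=F\cap[K_i]_\eta$ for $\eta>0$. By \eqref{eq:orbit} and \eqref{eq:near}, the set $F\setminus F_\eta$ is covered by the finitely many sets $S_\gamma(C_{\ter(\gamma)})$ with $\Delta r_\gamma>\eta$. Hence \eqref{eq:small} gives
  \begin{equation}\label{eq:localize}
    \lim_{t\to\infty}\bigl(f(F,t)-f(F_\eta,t)\bigr)=0\quad\text{for all }\eta>0.
  \end{equation}
  Let $\underline h$ and $\overline h$ be the lower and upper limits of $f(F,t)$ along $y+\Lambda$. By Proposition \ref{prop:tight}(2), $\underline h>0$.

  Suppose that $\underline h<\overline h$. Choose $H<\infty$ and $0<\theta\le1$ with $\underline h<H\le e^{s\theta}H<\overline h$. If $\Lambda=\R$, put $\theta'=\theta$. If $\Lambda=\tau\Z$, require also that $\theta<\tau$ and put $\theta'=0$. In both cases $\theta'\in\Lambda$ and $\Lambda\cap[0,\theta]\subset[0,\theta']$. For large $T\in\Lambda$, extend the set $\cA_T$ of Lemma \ref{lem:seed} to a Whitney family $\WW_T$ of level $T$, and write $\nu_T=\nu_{\WW_T}$. Then
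  \[
    \nu_T([0,\theta'])\ge c,
  \]
  where $c>0$ does not depend on $T$.

  Let $0<\eps<\underline h$, take $R$ from Proposition \ref{prop:tight}(3), and put $\eta=e^{-R}/4$. By \eqref{eq:localize}, we can fix $u\in y+\Lambda$ such that $u>R+\log4$,
  \[
    f(F_\eta,u-\theta')\ge e^{s\theta}H,\qquad\text{and}\qquad f(F_\eta,u-x)\ge\underline h-\eps\quad\text{for all }x\in\Lambda\cap[0,R].
  \]
  By \eqref{eq:scaling}, we then have $f(F_\eta,u-x)\ge H$ for all $x\in[0,\theta']$.

  The sets $S_\gamma(F_\eta)\subset[K_\gamma]_{\eta e^{-T}}$, where $\gamma\in\WW_T$ and $\ell_\gamma\le T+R$, are subsets of $F$. Their mutual distances exceed
  \[
    e^{-T-R}-2\eta e^{-T}=\tfrac12e^{-T-R}>2e^{-T-u}.
  \]
  Therefore, by \ref{N2} and \eqref{eq:scaling}, for all large $T\in\Lambda$,
  \begin{align*}
    f(F,T+u)&\ge\int_{[0,R]}f(F_\eta,u-x)\dd\nu_T(x)\\
    &\ge(\underline h-\eps)\nu_T([0,R])+(H-\underline h)\nu_T([0,\theta'])
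    \ge(\underline h-\eps)(1-\eps)+c(H-\underline h).
  \end{align*}
  As $T\to\infty$ in $\Lambda$, the left-hand side has lower limit $\underline h$. Since $c$ and $H$ do not depend on $\eps$, letting $\eps\downarrow0$ gives $\underline h\ge\underline h+c(H-\underline h)$. This contradiction shows that $h_i^C(y)$ exists in $(0,\infty]$.

  By \ref{N4}, any two values of the $\Lambda$-periodic function $h_i^C$ are comparable, with a uniform constant. As each $K_i^C$ contains a similar copy of each $K_j^C$, the same is true across different vertices. This proves the stated alternative.

  Finally, suppose that the open sets $U_i$ exist. By Lemma \ref{lem:copies}, there is $\gamma_0\in\Gamma_{ii}$ with $K_{\gamma_0}\subset U_i$. Let $\WW$ be a Whitney family containing $\gamma_0$. The concatenations of $n$ members of $\WW$ have pairwise disjoint cylinders. Those in which $\gamma_0$ is one of the factors have their cylinders in $U_i$, and by Proposition \ref{prop:tight}(1) their weights $r_\gamma^s$ add up to $1-(1-r_{\gamma_0}^s)^n$. Given $0<\eps<1$, we thus find finite sets $\VV_i\subset\Gamma_{ii}$ with $\sum_{\gamma\in\VV_i}r_\gamma^s>1-\eps$ such that all the cylinders $K_\gamma$, $\gamma\in\bigcup_i\VV_i$, are pairwise disjoint. For small $\eta$, the compact sets $S_\gamma(K_i^C\cap[K_i]_\eta)$, where $i\in V$ and $\gamma\in\VV_i$, are pairwise disjoint too. By \ref{N2}, \eqref{eq:scaling}, and \eqref{eq:localize}, the lower limit of $f(K^C,t)$ along $y+\Lambda$ is at least $(1-\eps)\sum_ih_i^C(y)$. The matching upper bound follows from subadditivity.
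\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  If $G$ is degenerate, then all the limits are zero by definition. Otherwise, apply Theorem \ref{thm:small} with empty condensation sets. The limits are bounded by Lemma \ref{lem:bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
  Let $m(n)$ be the number of distinct maps $S_\gamma$ with $n\le\ell_\gamma<n+1$. Under the WSC,
  \begin{equation}\label{eq:wsc-count}
    m(n)\lesssim\sum_{j\in V}N_{e^{-n}}(K_j).
  \end{equation}
  By \eqref{eq:path-count}, or by \eqref{eq:wsc-count} and Lemma \ref{lem:bounded}, we have $m(n)\lesssim e^{\sigma n}$ in both cases of the theorem. For integers $n>k\ge0$, it follows from \eqref{eq:orbit} and \eqref{eq:near} that
  \[
    K_i^C\subset[K_i]_{\Delta e^{k-n}}\cup\bigcup_{\gamma\in\Gamma_i\,:\,\ell_\gamma<n-k}S_\gamma(C_{\ter(\gamma)}).
  \]
  If $q\le\ell_\gamma<q+1$, then $N_{e^{-n}}(S_\gamma(C_j))\le N_{e^{q-n}}(C_j)$. Summing over distinct maps and writing $p=n-q$, we obtain
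  \begin{equation}\label{eq:tail}
    e^{-\sigma n}N_{e^{-n}}(K_i^C)\le c_ke^{-\sigma n}N_{e^{-n}}(K_i)+c\sum_{j\in V}\sum_{p>k}e^{-\sigma p}N_{e^{-p}}(C_j),
  \end{equation}
  where $c_k$ is independent of $n$, and $c$ is independent of $n$ and $k$. By \eqref{eq:integrable}, the last term is finite and tends to zero as $k\to\infty$.

  If $\sigma>s$ or $G$ is degenerate, then the first term on the right of \eqref{eq:tail} tends to zero as $n\to\infty$. Letting $k\to\infty$ afterwards and using \ref{N4}, we see that the limit in the theorem is zero. Otherwise $\sigma=s$ and $G$ is non-degenerate. As \eqref{eq:integrable} implies \eqref{eq:small}, the limit exists and is positive by Theorem \ref{thm:small}, and it is finite by \eqref{eq:tail} and Lemma \ref{lem:bounded}.

  It remains to show that the WSC implies non-degeneracy. For $n\ge1$, let $k_n$ be the number of distinct sets $K_\gamma$ with $n\le\ell_\gamma<n+\max_{a\in E}\ell_a$. Each $K_i$ is a union of at most $k_n$ similar copies of the sets $K_j$, with ratios at most $e^{-n}$. Iterating $p$ times, we cover $K_i$ by $k_n^p$ sets of diameter $O(e^{-np})$, and so $k_n\ge e^{sn}$. If $G$ satisfied the WSC and were degenerate, then \eqref{eq:wsc-count} would give $k_n=o(e^{sn})$.
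\end{proof}

\subsection{Divergence for large condensation sets}\label{sec:large}

The idea is that copies of $C_j$ made at very different scales cannot overlap if each of them keeps away from $K_j$ by a fixed proportion of its scale. We first observe that it suffices to make the upper limit infinite.

\begin{lemma}\label{lem:limsup}
  Let $G$ be non-degenerate and let $C$ be arbitrary. If $\limsup_{t\to\infty}f(K_j^C,t)=\infty$ for some $j\in V$, then $\lim_{t\to\infty}f(K_i^C,t)=\infty$ for all $i\in V$.
\end{lemma}

\begin{proof}
  Let $t,u\ge0$. By Proposition \ref{prop:tight}(2), there are $\gtrsim e^{st}$ pairwise disjoint balls of radius $(\Delta+2)e^{-t}$ centred in $K_j$. For each centre $x$, choose $\gamma\in\Gamma_{jj}$ as in Lemma \ref{lem:copies}(1). By \eqref{eq:near}, $S_\gamma(K_j^C)\subset B(x,(\Delta+1)e^{-t})$, so these subsets of $K_j^C$ are more than $2e^{-t}$ apart. As $r_\gamma\ge e^{-t-b}$, properties \ref{N1}--\ref{N3} give $f(K_j^C,t+b+u)\gtrsim f(K_j^C,u)$, uniformly in $t$ and $u$. This proves the claim for $i=j$, and every $K_i^C$ contains a similar copy of $K_j^C$.
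\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
  Fix $j\in V$. Choose a positive $\tau_0\in\Lambda$ so large that Lemma \ref{lem:seed}, at the vertex $j$ and with $\theta=1$, applies to $T=n\tau_0$ for all $n\ge1$. Write $\varrho_n=e^{-n\tau_0}$ and $\cA^n=\cA_{n\tau_0}$. Then $\varrho_n/e\le r_\gamma\le\varrho_n$ for $\gamma\in\cA^n$, and $\#\cA^n\gtrsim\varrho_n^{-s}$. For $x\in\R^d$ and $0<\delta<1$, put
  \[
    \cA^n(x,\delta)=\{\gamma\in\cA^n:\dist(S_\gamma(x),K_j)>\delta\varrho_n\},\qquad p_n(x,\delta)=\frac{\#\cA^n(x,\delta)}{\#\cA^n},
  \]
  and define the Borel set
  \[
    Z_j=\Bigl\{x\in\R^d:\lim_{m\to\infty}\frac1m\sum_{n=1}^mp_n(x,\delta)=0\text{ for all rational }\delta\in(0,1)\Bigr\}.
  \]

  Suppose that $\dimh(Z_j)>s$. By Frostman's lemma \cite[Theorem 8.8]{Mattila}, there are $\alpha>s$ and a probability measure $\mu$ with compact support in $Z_j$ such that $\mu(B(z,r))\lesssim r^\alpha$ for all $z\in\R^d$ and $r>0$. Let $B$ be a ball containing $K_j\cup\spt(\mu)$. By Lemma \ref{lem:bounded}, we can cover $[K_j]_{\delta\varrho_n}$ by $\lesssim(\delta\varrho_n)^{-s}$ balls of radius $\delta\varrho_n$. Each of them meets $S_\gamma(B)$ for boundedly many $\gamma\in\cA^n$, because the sets $S_\gamma(B)$ have diameter at most $\varrho_n\diam(B)$ and contain the $\varrho_n$-separated cylinders $K_\gamma$. Its preimage under such an $S_\gamma$ is a ball of radius at most $e\delta$. Consequently,
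  \[
    \int(1-p_n(x,\delta))\dd\mu(x)=\frac1{\#\cA^n}\sum_{\gamma\in\cA^n}\mu\bigl(S_\gamma^{-1}([K_j]_{\delta\varrho_n})\bigr)\lesssim\delta^{\alpha-s}
  \]
  uniformly in $n$ and $\delta$. For a small rational $\delta$ we thus have $\int p_n(x,\delta)\dd\mu(x)\ge\frac12$ for all $n$. By dominated convergence, this contradicts the definition of $Z_j$. Hence $\dimh(Z_j)\le s$.

  Now let $x\notin Z_j$ satisfy \eqref{eq:local-divergence}. Fix $\delta\in(0,1)$ with
  \[
    p=\limsup_{m\to\infty}\frac1m\sum_{n=1}^mp_n(x,\delta)>0,
  \]
  put $C'=C_j\cap B(x,\delta/2)$, and choose $k_0$ with $\varrho_{k_0}\le\delta/4$. If $1\le n\le m-k_0$ and $\gamma\in\cA^n(x,\delta)$, then every $z\in[S_\gamma(C')]_{\varrho_m}$ satisfies
  \[
    \tfrac14\delta\varrho_n\le\dist(z,K_j)\le\dist(z,K_\gamma)\le(\Delta+1)\varrho_n.
  \]
  For a given $z$, this leaves boundedly many choices of $n$ and, for each $n$, boundedly many choices of $\gamma$. Thus these subsets of $[K_j^C]_{\varrho_m}$ have bounded overlap, uniformly in $m$. Adding up their volumes and using \eqref{eq:scaling} and \ref{N4}, we get
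  \[
    f(K_j^C,m\tau_0)\gtrsim\sum_{n=1}^{m-k_0}\sum_{\gamma\in\cA^n(x,\delta)}r_\gamma^sf(C',m\tau_0-\ell_\gamma)\gtrsim\sum_{k=k_0}^{m-1}p_{m-k}(x,\delta)f(C',k\tau_0).
  \]
  Keep only the terms with $k\le k_1$ and take Ces\`aro means in $m$. A fixed shift changes the Ces\`aro means of a bounded sequence by $o(1)$, so
  \[
    \limsup_{m\to\infty}f(K_j^C,m\tau_0)\gtrsim p\sum_{k=k_0}^{k_1}f(C',k\tau_0)
  \]
  uniformly in $k_1$. By \eqref{eq:local-divergence}, the right-hand side tends to infinity with $k_1$. Lemma \ref{lem:limsup} now gives the first claim.

  If the integral for $C_j$ diverges, then, by compactness and subadditivity, \eqref{eq:local-divergence} holds at some $x\in C_j$. The first claim applies to $C_j+\xi$ whenever $\xi\notin Z_j-x$.
\end{proof}

\section{Typical systems and examples}\label{sec:examples}

\subsection{Typical translations}

Theorem \ref{thm:typical} follows from the transversality argument of Falconer \cite{Falconer88} and Solomyak \cite{Solomyak}; compare also \cite{PSS}. By itself, that argument bounds the covering number from below only along a sequence of scales. By Theorem \ref{thm:main}, this is enough.

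\begin{proof}[Proof of Theorem \ref{thm:typical}]
  If $s_0=0$, then $s=0$ and non-degeneracy is trivial. Assume that $s_0>0$, so that $\PP_i$ has no atoms, and put $\sigma=\min\{s_0,d\}$ and $\bar r=\max_ar_a$. For an infinite path $\omega$ starting at $i$, let $\pi_\xi(\omega)\in K_i$ be the point common to the cylinders of its initial segments.

  Let $\omega\ne\omega'$ have longest common initial segment $\gamma$, followed by the edges $a\ne a'$, respectively. Then $\pi_\xi(\omega)-\pi_\xi(\omega')$ is the image under the linear part of $S_\gamma$ of a vector of the form
  \[
    \xi_a-\xi_{a'}+\sum_{n=1}^\infty(A_n\xi_{a_n}-A_n'\xi_{a_n'}),\qquad\|A_n\|,\|A_n'\|\le\bar r^{\,n},
  \]
  where the matrices do not depend on $\xi$. The coefficients of $\xi_a$ and $\xi_{a'}$ here are $I+Q$ and $-I+Q'$, where $\|Q\|+\|Q'\|\le2\bar r/(1-\bar r)$. Since $\bar r/(1-\bar r)<1$, one of the two coefficients has an inverse of uniformly bounded norm. By Fubini's theorem, for a fixed ball $B\subset(\R^d)^E$, the set of $\xi\in B$ with $|\pi_\xi(\omega)-\pi_\xi(\omega')|\le2e^{-n}$ has measure $\lesssim\min\{1,(e^{-n}/r_\gamma)^d\}$.

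  Let $I_n(\xi)$ be the $\PP_i\times\PP_i$ measure of the set of pairs satisfying this inequality. Summing over $\gamma$ and using \eqref{eq:path-count} and $s_0\ne d$, we get
  \[
    \int_BI_n(\xi)\dd\xi\lesssim\sum_{\gamma\in\Gamma_i}r_\gamma^{2s_0}\min\{1,(e^{-n}/r_\gamma)^d\}\lesssim\sum_{q=0}^\infty e^{-s_0q}\min\{1,e^{d(q-n)}\}\lesssim e^{-\sigma n}.
  \]
  By Fatou's lemma, $\liminf_{n\to\infty}e^{\sigma n}I_n(\xi)<\infty$ for almost every $\xi$. Partitioning $K_i$ into $N_{e^{-n}}(K_i)$ Borel sets of diameter at most $2e^{-n}$ and using the Cauchy-Schwarz inequality, we have $1\le N_{e^{-n}}(K_i)I_n(\xi)$. Hence $\limsup_{n\to\infty}e^{-\sigma n}N_{e^{-n}}(K_i)>0$ for almost every $\xi$. As $s\le\sigma$, Lemma \ref{lem:bounded} shows that $s=\sigma$, and so $G$ is non-degenerate. The last claim is Theorem \ref{thm:main} for $M_r$.
\end{proof}

\subsection{Examples}

The first example concerns non-degeneracy, and the other two show the limits of Theorems \ref{thm:small} and \ref{thm:finite}.

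\begin{example}\label{ex:degenerate}
  For irrational $u$, the self-similar set generated by $x\mapsto(x+k)/3$, $k\in\{0,1,u\}$, has dimension one by Hochman \cite{Hochman} and Lebesgue measure zero by Kenyon \cite{Kenyon}. This system is therefore degenerate.

  On the other hand, Peres, Simon, and Solomyak \cite{PSS} proved that, for almost every $u\in[3,6]$, the set generated by $x\mapsto x/4+k$, $k\in\{0,1,u\}$, has zero Hausdorff measure in its dimension. By Theorem \ref{thm:typical} and an affine change of coordinates, almost all of these systems are non-degenerate. Thus the limit in Theorem \ref{thm:main} can be positive for sets which are not Ahlfors regular.
\end{example}

\begin{example}\label{ex:oscillation}
  Consider the maps $z\mapsto z/2$ and $z\mapsto(z+(1,0))/2$ of $\R^2$. Here $s=s_0=1$ and $\Lambda=(\log2)\Z$. Let $Q_n=2^{-n}\Z\times\{2^{-n}\}$ and $Q_\infty=\R\times\{0\}$, and define the compact sets
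  \[
    A=([0,4]\times\R)\cap\Bigl(Q_\infty\cup\bigcup_{n\ge0}Q_n\Bigr),\qquad A'=([5,6]\times\R)\cap\Bigl(Q_\infty\cup\bigcup_{m\ge1}Q_{m^2}\Bigr).
  \]
  Both maps send $A\cup A'$ into $A$. Hence, for $C=A$ and for $C=A\cup A'$, we have $K^C=C$ and $N_r(C)=O(r^{-1})$.

  If $r=2^{-m^2-2}$, then the points of $Q_{m^2}$ are at distance at least $4r$ from each other and from $Q_\infty$, so $rN_r(A')\ge\frac12+\frac14$. If $r=2^{-m^2-m}$, then all but $o(r^{-1})$ points of $A'$ lie in $[5,6]\times[0,2^{-m}r]$, so $rN_r(A')\le\frac12+o(1)$. Since $N_r(A\cup A')=N_r(A)+N_r(A')$ for $r<\frac12$, the sequence $2^{-n}N_{2^{-n}}(K^C)$ has no limit for at least one of the two choices of $C$.
\end{example}

\begin{example}\label{ex:garsia}
  This is a variant of an example of Baker, Fraser, and M\'ath\'e \cite[\S2]{BFM}. Let $\lambda=2^{-1/2}$, consider the maps $z\mapsto\lambda z$ and $z\mapsto\lambda z+(1-\lambda,0)$ of $\R^2$, and let $C=\{(0,1)\}$. The self-similar set is $[0,1]\times\{0\}$, so the system is non-degenerate with $s=1$. At height $\lambda^n$, the set $K^C$ has a row of $2^n$ points whose mutual distances are $\gtrsim2^{-n}$, by Garsia's separation lemma; see \cite[\S2]{BFM}. If $r=2^{-m}$, then the rows with $m\le n\le2m-10$ are more than $2r$ apart, and each of them requires $\gtrsim2^m$ balls of radius $r$. Hence $rN_r(K^C)\to\infty$. Thus the limit in Theorem \ref{thm:small} can be infinite when $C$ is a single point, and one cannot take $\sigma=s$ in Theorem \ref{thm:finite} for all non-degenerate graphs.
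\end{example}

\end{document}
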